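\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\DH}{\Delta_{\mathbb H}}

\title{A sharp quantitative comparison of fractional perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in dimensions $2\le n\le10$ and for all $0<s<t\le1$, balls are the only minimizers of the $t$-perimeter among sets of given $s$-perimeter, and that the deficit controls the square of the Fraenkel asymmetry. In these dimensions this solves a problem of Di Castro, Novaga, Ruffini and Valdinoci, in the sharp form conjectured by Alberti, Cozzi, Massaccesi and Mirmina. For $n\ge11$ we obtain the same conclusion when $t\le1/(2\log n)$. The proof rests on an exact formula, valid in every dimension $n\ge2$, which writes the isoperimetric deficits of all orders as integrals of one nonnegative density.
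\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$ and let $B$ be the unit ball of $\R^n$. For a measurable set $E$ with $0<|E|<\infty$ and for $s\in(0,1)$, the fractional perimeter is
\[
P_s(E)=\int_E\int_{\R^n\setminus E}\frac{dx\,dy}{|x-y|^{n+s}} .
\]
We write $P_1(E)$ for the classical perimeter. These quantities are best compared through the radii of the equivalent balls,
\[
r_s(E)=\Big(\frac{P_s(E)}{P_s(B)}\Big)^{\frac1{n-s}}\quad(0<s\le1),\qquad r_0(E)=\Big(\frac{|E|}{|B|}\Big)^{\frac1n}.
\]
In this notation the classical and the fractional isoperimetric inequalities \cite{AL,FS} read
\begin{equation}\label{eq:iso}
r_s(E)\ge r_0(E),
\end{equation}
and equality characterizes balls. The stability of \eqref{eq:iso} is measured by the \emph{Fraenkel asymmetry}
\[
\A(E)=\inf\Big\{\frac{|E\Delta B'|}{|E|}\,:\,B'\text{ is a ball with }|B'|=|E|\Big\}.
\]
The sharp estimate $r_s/r_0-1\ge c\,\A^2$ is due to Fusco, Maggi and Pratelli \cite{FMP} for $s=1$. For $s<1$ it was proved by Figalli, Fusco, Maggi, Millot and Morini \cite{F2M3}, after a non-sharp version in \cite{FMM}.

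The theory of fractional capacities has developed in parallel. Cinti, Ognibene and Ruffini \cite{COR}, building on \cite{BCV}, obtained a non-sharp quantitative isocapacitary inequality and followed its dependence on the order $s$. The optimal exponent $2$ was recently reached by Wang and Liu \cite{WL}. All these results compare one fractional quantity with the volume, which is the quantity of order zero. A finer question is whether the ball remains optimal, and stably so, when \emph{two positive orders} are compared. For Riesz capacities the optimality question goes back to P\'olya and Szeg\H o; see \cite{CL} for the general conjectures and \cite{Deng,Xiong} for recent solutions in part of the range.

Here we study the question for perimeters, which correspond to the fractional capacities of exponent one. It asks whether
\begin{equation}\label{eq:conj}
r_t(E)\ge r_s(E)\qquad\text{for }0<s<t\le1 .
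\end{equation}
Symmetrization gives no information, because it lowers both sides. Di Castro, Novaga, Ruffini and Valdinoci \cite{DNRV} introduced the problem of minimizing $r_t/r_s$ and proved that minimizers exist and are regular, leaving their shape undetermined. Alberti, Cozzi, Massaccesi and Mirmina \cite{ACMM} proved that the ball is a stable minimizer among nearly spherical sets. They conjectured that \eqref{eq:conj} holds for arbitrary sets, with a remainder of order $\A(E)^2$. We also recall a 2026 preprint of Frank and Ivanisvili on the case $n=2$, $t=1$, which we have not been able to consult; we claim no priority for \eqref{eq:conj} in that case.

Our main result proves the conjecture up to dimension ten, and for small orders in every dimension. Set
\[
t_n=1\quad\text{if }2\le n\le10,\qquad\qquad t_n=\frac1{2\log n}\quad\text{if }n\ge11 .
\]

\begin{theorem}\label{main}
Let $n\ge2$ and $0<s<t\le t_n$. For every measurable set $E\subset\R^n$ with $0<|E|<\infty$ and $P_t(E)<\infty$,
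\begin{equation}\label{eq:main}
\Big(\frac{r_t(E)}{r_0(E)}\Big)^{\frac{t-s}{n+301}}\le\frac{r_t(E)}{r_s(E)}\le\frac{r_t(E)}{r_0(E)} .
\end{equation}
In particular \eqref{eq:conj} holds, with equality only if $E$ is a ball up to a null set, and
\begin{equation}\label{eq:quant}
\frac{r_t(E)}{r_s(E)}-1\ge C_{n,t}\,(t-s)\,\A(E)^2 .
\end{equation}
The constant $C_{n,t}>0$ is uniform for $t$ bounded away from $0$, and the exponent $2$ is optimal.
\end{theorem}

Thus, on a logarithmic scale, the deficit in \eqref{eq:conj} is equivalent to the isoperimetric deficit of order $t$. For $n\ge11$ and $t>t_n$ we do not settle the conjecture; Remark \ref{rmk:limit} shows where the argument stops.

Our second result has no restriction on the dimension or on the order. Consider, for $x\in\R^n$ and $z>0$,
\begin{equation}\label{eq:ext}
u_E(x,z)=c_n\int_E\Big(\frac{z}{|x-y|^2+z^2}\Big)^n dy,\qquad
F(d)=\frac1{J_n}\int_{-\infty}^d\frac{d\rho}{\cosh^n\rho},
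\end{equation}
where $c_n$ and $J_n$ are fixed by $u_{\R^n}=1$ and $F(+\infty)=1$. We define
\[
\delta_E=F^{-1}(u_E),\qquad D_E=1-z^2|\nabla\delta_E|^2 ,
\]
the gradient being taken in $(x,z)$. We shall see that $D_E\ge0$, and that $D_E$ vanishes somewhere if and only if $E$ is a ball. We call a set \emph{regular} if it is nonempty, open and bounded, with smooth boundary.

\begin{theorem}\label{formula}
Let $n\ge2$, $s\in(0,1]$, and let $E$ be a regular set with $|E|=|B|$. Then
\begin{equation}\label{eq:formula}
\frac{P_s(E)}{P_s(B)}-1=(n-s)\,\kappa_s\int_0^\infty\!\!\int_{\R^n}\chi_s(\delta_E)\,D_E\,\frac{dx\,dz}{z^{1+s}},
\qquad \kappa_s=\frac{s\,\Gamma(n-s)}{2\pi^{n/2}\,\Gamma(\frac n2+1-s)} .
\end{equation}
Here $\chi_s$ is the positive function defined in \eqref{eq:chi} if $s<1$, and $\chi_1(d)=(2\cosh d)^{1-n}$.
\end{theorem}

Theorem \ref{main} also determines the best constants in a family of Sobolev embeddings, and it orders the fractional $1$-capacities. For $f\in L^1(\R^n)$, $s\in(0,1)$ and a compact set $K$, let
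\[
V_s(f)=\frac12\iint_{\R^{2n}}\frac{|f(x)-f(y)|}{|x-y|^{n+s}}\,dx\,dy,\qquad V_1(f)=|Df|(\R^n),
\]
and, for $s\in(0,1]$, let ${\rm cap}_{s,1}(K)=\inf\{V_s(f):f\in C_c^\infty(\R^n),\ f\ge1\text{ on }K\}$.

\begin{corollary}\label{cor}
Let $0<s<t\le t_n$ and $p=(n-s)/(n-t)$. For every $f\in L^1(\R^n)$ with $V_t(f)<\infty$,
\begin{equation}\label{eq:sob}
\Big(\iint_{\R^{2n}}\frac{|f(x)-f(y)|^p}{|x-y|^{n+s}}\,dx\,dy\Big)^{\frac1p}\le\frac{(2P_s(B))^{1/p}}{P_t(B)}\,V_t(f),
\end{equation}
with equality exactly for the multiples of characteristic functions of balls. Moreover, for every compact $K$, the function $s\mapsto({\rm cap}_{s,1}(K)/P_s(B))^{1/(n-s)}$ is nondecreasing on $(0,t_n]$.
\end{corollary}

\subsection{Strategy of the proof of Theorem \ref{main}}
As in \cite{FMM,BCV,COR}, we pass to a local problem in the upper half-space. Those works use the Caffarelli--Silvestre extension \cite{CS} of the order under study. We use instead the single extension \eqref{eq:ext} for all orders. It is harmonic for the hyperbolic metric, and each $P_s(E)$ is a weighted Dirichlet integral of it.

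We also replace symmetrization by a pointwise estimate. If $E$ is a ball, $\delta_E$ is the signed hyperbolic distance from a hemisphere. For a general set, $\delta_E$ is $1$-Lipschitz in the hyperbolic metric. This is a form of the Schwarz lemma for hyperbolic harmonic functions (see Burgeth \cite{Bu}), and it plays the part of the Gaussian gradient bound of Bakry and Ledoux \cite{BL}.

We then construct a function $\chi_s$ for which
\[
\big(\DH+s(n-s)\big)\chi_s(\delta_E)=s(n-s)\,\chi_s(\delta_E)\,D_E-{\rm const}\cdot z^2|\nabla u_E|^2 .
\]
We integrate this identity against $z^{-1-s}$. The last term gives $P_s(E)$, while the left-hand side leaves only a contribution from $z=\infty$, which depends on $E$ through its volume alone. This proves \eqref{eq:formula}.

In \eqref{eq:formula} the order $s$ appears only in an explicit weight, and the volume constraint confines $(z,\delta_E)$ to the region $ze^{\delta_E}\le1$. It remains to show that the weight increases with $s$ in this region. This is the only step where the restriction $t\le t_n$ is needed.

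\section{Preliminaries}

\subsection{The fractional perimeter}
Since $2P_s(E)$ is the squared $H^{s/2}$ seminorm of $1_E$, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
P_s(E)=c(n,s)\int_{\R^n}|\xi|^s\,|\widehat{1_E}(\xi)|^2\,d\xi\qquad(0<s<1).
\end{equation}
By Fatou's lemma $P_s$ is lower semicontinuous under convergence in measure, and so is $P_1$. For $s\in(0,1]$ we have the coarea formula (see \cite{Vi} for $s<1$)
\begin{equation}\label{eq:coarea}
V_s(f)=\int_0^\infty\big(P_s(\{f>\lambda\})+P_s(\{f<-\lambda\})\big)\,d\lambda .
\end{equation}
We use two further known results. By \cite{Da}, $(1-s)P_s(E)$ tends to a dimensional multiple of $P_1(E)$ as $s\nearrow1$ for regular $E$, so that
\begin{equation}\label{eq:davila}
\lim_{s\nearrow1}r_s(E)=r_1(E).
\end{equation}
By \cite[Theorem 1.1]{F2M3} and \cite{FMP}, for each $t_0\in(0,1)$ there is $c>0$, depending on $n$ and $t_0$, such that
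\begin{equation}\label{eq:F2M3}
P_t(E)\ge P_t(B)\big(1+c\,\A(E)^2\big)\qquad\text{if }|E|=|B|\text{ and }t\in[t_0,1].
\end{equation}
Inequality \eqref{eq:F2M3} is not needed for \eqref{eq:main} or \eqref{eq:formula}.

\begin{lemma}\label{lem:approx}
Let $t\in(0,1]$, $0<|E|<\infty$ and $P_t(E)<\infty$. There are regular sets $E_k$ with $|E_k\Delta E|\to0$ and $P_t(E_k)\to P_t(E)$.
\end{lemma}

\begin{proof}
Cutting off and mollifying $1_E$, we find $f_k\in C_c^\infty(\R^n)$ with $0\le f_k\le1$, $f_k\to1_E$ in $L^1$ and $V_t(f_k)\to P_t(E)$. For each $\lambda\in(0,1)$ the sets $\{f_k>\lambda\}$ converge to $E$ in measure, so $\liminf_kP_t(\{f_k>\lambda\})\ge P_t(E)$. By \eqref{eq:coarea} and Fatou's lemma, equality holds for almost every $\lambda$. By Sard's theorem we can choose such a $\lambda$ which is a regular value of every $f_k$. A subsequence of the sets $\{f_k>\lambda\}$ has the required properties.
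\end{proof}

\subsection{The hyperbolic extension}
The Laplacian of the hyperbolic metric $z^{-2}(dx^2+dz^2)$ is
\[
\DH=z^2\Delta_x+(z\partial_z)^2-n\,z\partial_z .
\]
The kernel $K(x,z;y)=c_nz^n(|x-y|^2+z^2)^{-n}$ satisfies $\DH K=0$ in the variables $(x,z)$. Hence $\DH u_E=0$. We also have $0<u_E<1$, so $\delta_E$ is smooth. As $F''=-n\tanh(d)\,F'$, it follows that
\begin{equation}\label{eq:chain}
\DH\,\chi(\delta_E)=\big(\chi''+n\tanh(d)\,\chi'\big)(\delta_E)\;z^2|\nabla\delta_E|^2\qquad\text{for every }\chi\in C^2(\R).
\end{equation}
Note that $F'(d)$ and $F(d)(1-F(d))$ are both comparable to $\cosh^{-n}d$.

\begin{lemma}\label{lem:schwarz}
Let $0<|E|<\infty$.
\begin{enumerate}
\item We have $0\le D_E\le1$. If $E$ is a ball, then $D_E\equiv0$. If $D_E$ vanishes at one point, then $E$ is a ball up to a null set.
\item If $|E|=|B|$, then $\delta_E(x,z)\le-\log z$. Equality holds for $E=B$ and $x=0$.
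\end{enumerate}
\end{lemma}

\begin{proof}
Fix $(x,z)$ and consider the inverse stereographic projection
\[
\theta(y)=\frac{\big(2z(y-x),\,|y-x|^2-z^2\big)}{|y-x|^2+z^2}\in\Sp^n .
\]
It carries $K\,dy$ to the uniform probability measure $\omega$ on $\Sp^n$, and differentiation gives $z\nabla K=n\,\theta K$. Therefore
\[
u_E(x,z)=\omega(\theta(E)),\qquad z\nabla u_E(x,z)=n\int_{\theta(E)}\theta\,d\omega .
\]
For a unit vector $e$, the variable $e\cdot\theta$ has density $(1-\tau^2)^{n/2-1}/J_n$ on $(-1,1)$. Hence the cap $C=\{e\cdot\theta>-\tanh d\}$ satisfies
\[
\omega(C)=F(d),\qquad n\int_Ce\cdot\theta\,d\omega=\frac{(1-\tanh^2d)^{n/2}}{J_n}=F'(d).
\]
Among sets of measure $F(d)$, this cap is the unique maximizer of $\int e\cdot\theta\,d\omega$. Taking $d=\delta_E(x,z)$ we obtain $z|\nabla u_E|\le F'(\delta_E)$, with equality if and only if $\theta(E)$ is a cap up to a null set. A set of finite measure is mapped onto a cap exactly when it is a ball. This proves (1).

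The kernel $K$ is a decreasing function of $|y-x|$. So, at fixed volume $|B|$, the value $u_E(x,z)$ is largest for $E=x+B$. This ball is mapped onto the cap
\[
\Big\{\theta_{n+1}<\frac{1-z^2}{1+z^2}\Big\}=\{\theta_{n+1}<\tanh(-\log z)\},
\]
whose measure is $F(-\log z)$. This proves (2).
\end{proof}

The next lemma controls the extension near the boundary of the half-space and at infinity.

\begin{lemma}\label{lem:bounds}
Let $E$ be regular with $|E|=|B|$, and write $\delta=\delta_E$.
\begin{enumerate}
\item The functions $z\partial_z\delta$ and $(z\partial_z)^2\delta$ are bounded.
\item Let $k>n/2$. Then $\cosh^{-k}\delta\le C(1+|x|)^{-2k}$, locally uniformly in $z>0$, and
\[
\int_{\R^n}\cosh^{-k}\delta(x,z)\,dx\le C\min\{z,\,z^{n-k}\}\qquad\text{if moreover }k\ge n-1 .
\]
\item As $z\to\infty$, $\;z(1+|x|^2)\,e^{\delta(zx,z)}\to1$ uniformly in $x\in\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
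Write $u=u_E$. For $j=1,2$ we have $|(z\partial_z)^jK|\le CK$. Since $1-u$ is the extension of the complement of $E$, this gives $|(z\partial_z)^ju|\le C\min\{u,1-u\}\le CF'(\delta)$. Together with $|F''|\le nF'$, it implies (1).

Choose $R>1$ with $E\subset B_{R/2}$. Directly from \eqref{eq:ext},
\[
u(1-u)\le C\min\Big\{1,\Big(\frac z{{\rm dist}(x,\partial E)}\Big)^n\Big\},\qquad
u\le\frac{Cz^n}{(|x|^2+z^2)^n}\quad\text{if }|x|^2+z^2\ge R^2 .
\]
Recall that $\cosh^{-k}\delta$ is comparable to $(u(1-u))^{k/n}$. The second estimate gives the pointwise bound in (2). It also gives the bound $Cz^{n-k}$ for the integral when $z\ge R$, and the bound $Cz^k$ for the integral over $\{|x|\ge R\}$ when $z\le R$. Since $k>1$ and $|\{x\in B_R:{\rm dist}(x,\partial E)<\rho\}|\le C\rho$, the first estimate bounds the integral over $B_R$ by $Cz$. This proves (2).

Finally, $u(zx,z)=c_n|B|\,z^{-n}(1+|x|^2)^{-n}(1+o(1))$ uniformly in $x$, and $e^{-nd}F(d)$ has a positive limit as $d\to-\infty$. So the quantity in (3) converges uniformly to a constant which depends only on $n$. By the equality case in Lemma \ref{lem:schwarz}(2), this constant is $1$.
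\end{proof}

\subsection{The profile function}
For $\nu\ge1$ and $Z\in(0,1]$ let
\[
G_\nu(Z)=\frac{1-Z^\nu}{1-Z},\qquad G_\nu(1)=\nu .
\]
Putting $Z=e^{-v}$, we have $\partial_\nu G_\nu=Z^{\nu-1}\,v/(e^v-1)$, which is positive and increasing in $Z$. Moreover $G_1=1$ and $\nu\mapsto1-Z^\nu$ is concave. Hence, for $1\le\nu\le m$,
\begin{equation}\label{eq:G}
G_\nu\text{ and }G_m-G_\nu\text{ are nondecreasing in }Z,\qquad1\le G_\nu\le G_m\le\frac m\nu\,G_\nu .
\end{equation}

Given $s\in(0,1)$, set
\[
\alpha=\frac{n-s}2,\qquad\beta=1-\frac s2,\qquad\gamma=\frac{1-s}2,\qquad\nu=\frac{n+s}2 .
\]
Let $T_1$ and $T_2$ be independent random variables with laws ${\rm Beta}(\alpha,\beta)$ and ${\rm Beta}(\gamma,1-\gamma)$. Here ${\rm Beta}(a,b)$ has density proportional to $\tau^{a-1}(1-\tau)^{b-1}$ on $(0,1)$. We define
\begin{equation}\label{eq:chi}
h_s(w)=\E\big[G_\nu(wT_1T_2)\big]\quad(0<w\le1),\qquad\chi_s(d)=(2\cosh d)^{s-n}\,h_s(\cosh^{-2}d).
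\end{equation}

\begin{lemma}\label{lem:ode}
The function $\chi_s$ is smooth, comparable to $\cosh^{s-n}d$, and $|\chi_s'|+|\chi_s''|\le C\chi_s$. Moreover $e^{-(n-s)d}\chi_s(d)\to1$ as $d\to-\infty$, and there is a constant $A_s>0$ such that
\begin{equation}\label{eq:ode}
\chi_s''+n\tanh(d)\,\chi_s'+s(n-s)\chi_s=-A_s\,F'(d)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $G_\nu$ is smooth on $(0,\infty)$, each $Z^jG_\nu^{(j)}(Z)$ is bounded on $(0,1]$, and $G_\nu(0^+)=1$. This gives all the assertions except \eqref{eq:ode}.

Let $L$ be the operator on the left of \eqref{eq:ode}, and let $\varphi_q=\cosh^{s-n-2q}d$ for $q\ge0$. A direct computation shows that
\[
L\varphi_q=4q(q+\alpha+\beta-1)\,\varphi_q-4(q+\alpha)(q+\gamma)\,\varphi_{q+1}.
\]
The moments $M(q)=\E[(T_1T_2)^q]$ satisfy
\[
(q+\alpha+\beta)(q+1)\,M(q+1)=(q+\alpha)(q+\gamma)\,M(q).
\]
Hence $L(M(q)\varphi_q)=N_q-N_{q+1}$, where $N_q=4q(q+\alpha+\beta-1)M(q)\varphi_q$. For $d\ne0$, expanding $G_\nu$ gives
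\[
2^{n-s}\chi_s=\sum_{j\ge0}\big(M(j)\varphi_j-M(j+\nu)\varphi_{j+\nu}\big),
\]
and the series converges geometrically, together with its derivatives. The sums telescope, so $2^{n-s}L\chi_s=N_0-N_\nu=-N_\nu$. Since $\varphi_\nu=\cosh^{-2n}d=J_n^2F'(d)^2$, this is \eqref{eq:ode}. It extends to $d=0$ by continuity.
\end{proof}

\section{Proof of the main result}

We begin with the deficit formula. The endpoint $s=1$ is treated in Section \ref{sec:limit}.

\begin{proof}[Proof of Theorem \ref{formula} for $s<1$]
We drop the subscript $E$ and write $z=e^y$. By \eqref{eq:chain} and \eqref{eq:ode},
\begin{equation}\label{eq:pointwise}
\big(\DH+s(n-s)\big)\chi_s(\delta)=s(n-s)\,\chi_s(\delta)\,D-A_s\,z^2|\nabla u|^2 .
\end{equation}
Introduce the functions
\[
\mu(y)=z^{-s}\!\int_{\R^n}\chi_s(\delta)\,dx,\qquad
I(y)=z^{-s}\!\int_{\R^n}\chi_s(\delta)D\,dx,\qquad
Q(y)=z^{-s}\!\int_{\R^n}z^2|\nabla u|^2\,dx .
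\]

We first identify the integral of $Q$. Since $z|\nabla u|\le F'(\delta)$, Lemma \ref{lem:bounds}(2) with $k=2n$ shows that $Q\in L^1(\R)$. The Fourier transform of $u$ in $x$ has the form $\phi(z|\xi|)\widehat{1_E}(\xi)$, with $\phi$ independent of $E$. By Plancherel's theorem, the change of variable $z\mapsto z|\xi|$ and \eqref{eq:planch},
\begin{equation}\label{eq:Q}
A_s\int_\R Q(y)\,dy=\Lambda\,P_s(E)
\end{equation}
for a constant $\Lambda>0$ depending only on $n$ and $s$.

Next we integrate \eqref{eq:pointwise} in $x$. Since $s<1\le n/2$, Lemma \ref{lem:bounds}(2) applies with $k=n-s$. By Lemmas \ref{lem:bounds}(1) and \ref{lem:ode}, the first two $y$-derivatives of $\chi_s(\delta)$ are bounded by $C\chi_s(\delta)$. Thus $\mu$ is of class $C^2$ and $|\mu'|\le C\mu$. Equation \eqref{eq:pointwise} shows that $\Delta_x\chi_s(\delta)$ is integrable in $x$. So is $\nabla_x\chi_s(\delta)$, by Lemma \ref{lem:schwarz}(1), and therefore $\int\Delta_x\chi_s(\delta)\,dx=0$. We obtain
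\begin{equation}\label{eq:mu}
\mu''-(n-2s)\,\mu'=s(n-s)\,I-A_s\,Q .
\end{equation}

As $y\to-\infty$, Lemma \ref{lem:bounds}(2) gives $\mu=O(z^{1-s})$, so $\mu$ and $\mu'$ tend to $0$. As $y\to+\infty$, we replace $x$ by $zx$ and use Lemmas \ref{lem:bounds}(3) and \ref{lem:ode} to get
\[
\mu(y)\longrightarrow\mu_\infty=\int_{\R^n}(1+|x|^2)^{s-n}\,dx=\frac{\pi^{n/2}\,\Gamma(\frac n2-s)}{\Gamma(n-s)} .
\]
Since $I\ge0$ and $Q\in L^1$, equation \eqref{eq:mu} shows that $\mu'-(n-2s)\mu$ has a limit in $(-\infty,+\infty]$ as $y\to+\infty$. Then $\mu'$ has a limit too, and it must be $0$ because $\mu$ converges. Integrating \eqref{eq:mu} over $\R$ and using \eqref{eq:Q}, we find
\[
\Lambda\,P_s(E)=(n-2s)\,\mu_\infty+s(n-s)\int_\R I(y)\,dy .
\]
For $E=B$ we have $I\equiv0$, so $\Lambda P_s(B)=(n-2s)\mu_\infty$. Dividing the two identities gives \eqref{eq:formula}, because $s/((n-2s)\mu_\infty)=\kappa_s$.
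\end{proof}

We turn to the dependence of the weight in \eqref{eq:formula} on $s$. From now on $\sigma=1-s$. The moments of $T_1$ and $T_2$ are
\[
a_j=\E[T_1^j]=\prod_{i=0}^{j-1}\frac{\alpha+i}{\alpha+\beta+i},\qquad
b_j(\sigma)=\E[T_2^j]=\prod_{i=0}^{j-1}\frac{\sigma+2i}{2i+2},
\]
and we set
\[
S_j=\frac12\,\partial_\alpha\log a_j=\sum_{i=0}^{j-1}\frac{\beta}{2(\alpha+i)(\alpha+\beta+i)} .
\]

\begin{lemma}\label{lem:der}
For $s\in(0,1)$, $w\in(0,1]$ and every integer $m\ge\nu$,
\[
-\partial_sh_s(w)\le\sum_{j=1}^{m-1}a_j\big(b_j'(\sigma)+S_j\,b_j(\sigma)\big)\,w^j .
\]
\end{lemma}

\begin{proof}
Regard $\E[G_\nu(wT_1T_2)]$ as a smooth function of four independent parameters $\alpha,\beta,\gamma,\nu$, so that
\[
-\partial_s=\tfrac12\,(\partial_\alpha+\partial_\beta+\partial_\gamma-\partial_\nu).
\]
The ratio of two Beta densities shows that $T_1$ is stochastically increasing in $\alpha$ and decreasing in $\beta$, and that $T_2$ is stochastically increasing in $\gamma$. By \eqref{eq:G}, the terms $\partial_\beta$ and $-\partial_\nu$ give nonpositive contributions. Again by \eqref{eq:G},
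\[
(\partial_\alpha+\partial_\gamma)\,\E\big[(G_m-G_\nu)(wT_1T_2)\big]\ge0 .
\]
Hence $-\partial_sh_s\le\frac12(\partial_\alpha+\partial_\gamma)\E[G_m(wT_1T_2)]$. To conclude, note that $\E[G_m(wT_1T_2)]=\sum_{j=0}^{m-1}a_jb_jw^j$ and $\frac12\partial_\gamma=\partial_\sigma$.
\end{proof}

\begin{lemma}\label{lem:num}
Let $2\le n\le10$, $s\in(0,1)$ and $\tau\in[0,1)$. Then
\[
-\partial_s\log h_s(1-\tau^2)\le\log\frac2{1+\tau}+0.362+\sigma .
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:der} with $m=6$ and $w=1-\tau^2$. The polynomial $b_j$ has nonnegative coefficients and vanishes at $0$. Therefore $b_j\le\sigma b_j'$, and
\[
-\partial_sh_s(w)\le\sum_{j=1}^5a_j(1+\sigma S_j)\,b_j'(\sigma)\,w^j .
\]

\smallskip\noindent\emph{Step 1: removing the dimension.}
Put $x_i=\frac n2+i$, so that $\alpha+\beta+i=x_i+\sigma$ and $\beta=(1+\sigma)/2$. Bounding $1+\sigma S_j$ by the corresponding product, we get
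\[
a_j(1+\sigma S_j)\le\prod_{i=0}^{j-1}(1-q_i),\qquad q_i=\frac{(1+\sigma)(2x_i+\sigma)}{4(x_i+\sigma)^2} .
\]
If $x_i\ge2$, then $q_i\ge1/(2x_i)$, because
\[
x(1+\sigma)(2x+\sigma)-2(x+\sigma)^2=\sigma x(2x-3)+\sigma^2(x-2).
\]
If $1\le x_i<2$, then $q_i\ge(1+\sigma)/(4(x_i+\sigma))\ge1/8$. As $n\le10$, in both cases $q_i\ge1/(10+2i)$. Thus
\[
a_j(1+\sigma S_j)\le\rho_j:=\prod_{i=0}^{j-1}\frac{9+2i}{10+2i} .
\]

\smallskip\noindent\emph{Step 2: removing the order.}
Since $b_j'$ is convex, $b_j'(\sigma)\le b_j'(0)+\sigma(b_j'(1)-b_j'(0))$. Here $b_j'(0)=1/(2j)$, and the remaining values are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
j&1&2&3&4&5\\ \hline
\rho_j&\frac9{10}&\frac{33}{40}&\frac{429}{560}&\frac{1287}{1792}&\frac{2431}{3584}\\
b_j'(1)-b_j'(0)&0&\frac14&\frac5{16}&\frac13&\frac{87}{256}
\end{array}
\]
They give $\sum_j\rho_j(b_j'(1)-b_j'(0))<0.92$. Since $h_s\ge1$, we conclude that $-\partial_s\log h_s(w)\le p(w)+\sigma$, where
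\[
p(w)=0.45\,w+0.20625\,w^2+0.12768\,w^3+0.08978\,w^4+0.06783\,w^5 .
\]
The coefficients of $p$ are the numbers $\rho_j/(2j)$, rounded upwards.

\smallskip\noindent\emph{Step 3: an inequality in one variable.}
It remains to prove that
\[
g(\tau):=p(1-\tau^2)+\log(1+\tau)-\log2\le0.362 .
\]
The polynomial $p$ is convex on $[0,1]$, with $p(0)=0$, $p(0.9)\le0.7641$ and $p(1)\le0.9416$. The tangents to $\log(1+\tau)$ at $\tau=\frac14$ and $\tau=\frac12$ give
\[
\log(1+\tau)\le0.0232+\tfrac45\tau,\qquad\log(1+\tau)\le0.0722+\tfrac23\tau ,
\]
and $\log2>0.6931$. If $\tau^2\le0.1$, then $p(1-\tau^2)\le0.9416-1.775\,\tau^2$, and
\[
g(\tau)\le0.2717+\tfrac45\tau-1.775\,\tau^2\le0.2717+\frac{0.16}{1.775}<0.362 .
\]
If $\tau^2\ge0.1$, then $p(1-\tau^2)\le0.849\,(1-\tau^2)$, and
\[
g(\tau)\le0.2281+\tfrac23\tau-0.849\,\tau^2\le0.2281+\frac1{9\cdot0.849}<0.36 .\qedhere
\]
\end{proof}

These estimates give the monotonicity on which the proof depends.

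\begin{proposition}\label{prop:mono}
Let $W_s(z,d)=\kappa_s\,z^{-s}\chi_s(d)$. If $0<s<t_n$, $d\in\R$ and $0<z\le e^{-d}$, then
\[
\partial_s\log W_s(z,d)\ge\frac1{300} .
\]
\end{proposition}

\begin{proof}
Let $\psi=\Gamma'/\Gamma$ and $\tau=|\tanh d|$. We have
\begin{equation}\label{eq:dlog}
\partial_s\log W_s=\frac1s-\Big(\psi(n-s)-\psi\big(\tfrac n2+1-s\big)\Big)+\log\frac{2\cosh d}z+\partial_s\log h_s(1-\tau^2).
\end{equation}
The assumption on $z$ gives
\begin{equation}\label{eq:cone}
\frac{2\cosh d}z\ge1+e^{2d}=\frac2{1-\tanh d}\ge\frac2{1+\tau}\ge1 .
\end{equation}
By the concavity of $\psi$ and the duplication formula,
\[
\psi(n-s)-\psi\big(\tfrac n2+1-s\big)\le\psi(n-1)-\psi\big(\tfrac n2\big)=\log2-\tfrac12\Big(\psi\big(\tfrac n2\big)-\psi\big(\tfrac{n-1}2\big)\Big).
\]
The last expression increases with $n$ and is smaller than $\log2$. For $n=10$ it equals $\frac15+\frac16+\frac17+\frac18<0.6346$.

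\smallskip\noindent\emph{Case $n\le10$.}
Since $1/s\ge1+\sigma$, Lemma \ref{lem:num} and \eqref{eq:cone} yield
\[
\partial_s\log W_s\ge1-0.6346-0.362=0.0034>\frac1{300} .
\]

\smallskip\noindent\emph{Case $n\ge11$.}
Now $s<0.21$. We apply Lemma \ref{lem:der} with $m=\lfloor n/2\rfloor+1$, so that $m/\nu\le6/5$. For $1\le j\le n/2$ we have $S_j\le1/(2\alpha)\le0.1$, by a telescoping sum, and
\[
\frac{b_j'}{b_j}=\sum_{i=0}^{j-1}\frac1{\sigma+2i}\le1.27+\frac12\Big(1+\log\frac n2\Big).
\]
Thus $b_j'/b_j+S_j\le1.53+\frac12\log n$. By \eqref{eq:G},
\[
-\partial_sh_s(w)\le\big(1.53+\tfrac12\log n\big)\,\E\big[G_m(wT_1T_2)\big]\le(1.84+0.6\log n)\,h_s(w).
\]
Since $1/s\ge2\log n$, we obtain $\partial_s\log W_s\ge1.4\log n-1.84-\log2>0.8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $E$ is regular. By scaling we may assume $|E|=|B|$. Let
\[
X(s)=\frac{P_s(E)}{P_s(B)}-1,\qquad\ell(s)=\log r_s(E)=\frac{\log(1+X(s))}{n-s},\qquad c=\frac1{n+300} .
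\]
The functions $X$ and $\ell$ are smooth on $(0,1)$, and they are nonnegative by \eqref{eq:formula}. That formula reads
\[
\frac{X(s)}{n-s}=\int_0^\infty\!\!\int_{\R^n}W_s(z,\delta_E)\,D_E\,\frac{dx\,dz}z .
\]
By Lemma \ref{lem:schwarz}, $D_E\ge0$ and $z\le e^{-\delta_E}$. Proposition \ref{prop:mono} then shows that $e^{-cs}X(s)/(n-s)$ is nondecreasing on $(0,t_n)$, that is,
\[
X'\ge-\Big(\frac1{n-s}-c\Big)X .
\]
The bracket is positive, and $X/(1+X)\le\log(1+X)=(n-s)\ell$. Therefore
\[
\ell'=\frac\ell{n-s}+\frac{X'}{(n-s)(1+X)}\ge\frac\ell{n-s}-\Big(\frac1{n-s}-c\Big)\ell=c\,\ell .
\]
We integrate this inequality, using \eqref{eq:davila} if $t=1$. In scale invariant form, the result is
\begin{equation}\label{eq:final}
0\le\log\frac{r_s(E)}{r_0(E)}\le e^{-c(t-s)}\log\frac{r_t(E)}{r_0(E)}\qquad\text{for }0<s<t\le t_n .
\end{equation}

For a general set $E$, the upper bound in \eqref{eq:final} follows from Lemma \ref{lem:approx} and the lower semicontinuity of $P_s$. The lower bound is \eqref{eq:iso}. Since $1-e^{-c(t-s)}\ge(t-s)/(n+301)$, we have proved \eqref{eq:main}.

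Combining \eqref{eq:main} with \eqref{eq:F2M3} gives
\[
\frac{r_t(E)}{r_s(E)}-1\ge\log\frac{r_t(E)}{r_s(E)}\ge\frac{t-s}{n(n+301)}\,\log\big(1+c'\A(E)^2\big),
\]
where $c'$ is the constant in \eqref{eq:F2M3}. As $\A(E)\le2$, this implies \eqref{eq:quant} and the equality case.

Finally, consider the ellipsoids $E_\varepsilon={\rm diag}(e^\varepsilon,e^{-\varepsilon},1,\dots,1)B$. Their asymmetry is of order $|\varepsilon|$, and $r_t(E_\varepsilon)$ is a smooth even function of $\varepsilon$. The right-hand inequality in \eqref{eq:main} gives $r_t/r_s-1=O(\varepsilon^2)$, so the exponent $2$ cannot be lowered.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the classical reduction of Sobolev inequalities to isoperimetric ones; see \cite{Maz}. Denote by $[f]$ the left-hand side of \eqref{eq:sob} and by $C$ the constant on its right. For a set $A$ of finite measure, Theorem \ref{main} gives
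\[
[1_A]=(2P_s(A))^{1/p}\le C\,P_t(A),
\]
with equality only for balls and null sets when $P_t(A)<\infty$. We write $f=\int_0^\infty(1_{\{f>\lambda\}}-1_{\{f<-\lambda\}})\,d\lambda$. Minkowski's inequality and \eqref{eq:coarea} then give \eqref{eq:sob}.

If equality holds, almost every nontrivial level set is a ball. Since $p>1$, equality in Minkowski's inequality forces these balls to coincide and $f$ to have one sign. So $f$ is a multiple of the characteristic function of a ball.

By \eqref{eq:coarea}, Sard's theorem and mollification, ${\rm cap}_{s,1}(K)$ is the infimum of $P_s(A)$ over regular sets $A\supset K$. The function in the last assertion is therefore $\inf_Ar_s(A)$, and each $r_s(A)$ is nondecreasing on $(0,t_n]$.
\end{proof}

\section{\texorpdfstring{Asymptotics as $s\nearrow1$}{Asymptotics as s tends to 1}}\label{sec:limit}

We now obtain the deficit formula for the classical perimeter.

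\begin{proof}[Proof of Theorem \ref{formula} for $s=1$]
By \eqref{eq:G} we have $1\le G_\nu(Z)\le G_n(Z)\le1+nZ$. Hence
\[
1\le h_s\le1+n\,\E[T_2]=1+\frac{n(1-s)}2 .
\]
It follows that $W_s(z,d)\to W_1(z,d):=\kappa_1z^{-1}(2\cosh d)^{1-n}$ as $s\nearrow1$. By \eqref{eq:cone}, we also have $W_s\le CW_1$ in the region $z\le e^{-d}$, uniformly for $s\in[\frac12,1)$.

By \eqref{eq:davila}, the left-hand side of \eqref{eq:formula} converges to $P_1(E)/P_1(B)-1$. Fatou's lemma shows that $W_1(z,\delta_E)D_E$ is integrable with respect to $dx\,dz/z$. Dominated convergence then gives
\[
\frac{P_1(E)}{P_1(B)}-1=\frac{\Gamma(n)}{2\pi^{n/2}\,\Gamma(\frac n2)}\int_0^\infty\!\!\int_{\R^n}\frac{1-z^2|\nabla\delta_E|^2}{(2\cosh\delta_E)^{n-1}}\,\frac{dx\,dz}{z^2},
\]
which is \eqref{eq:formula} for $s=1$.
\end{proof}

\begin{remark}\label{rmk:limit}
The bound $n\le10$ is the natural limit of the pointwise comparison of weights. For $n=11$ we have $\nu\to6$ as $s\nearrow1$, and
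\[
-\partial_s\log h_s(w)\longrightarrow\sum_{j=1}^5\frac{w^j}{2j}\prod_{i=0}^{j-1}\frac{10+2i}{11+2i} .
\]
At $\tanh d=-\frac14$ and $z=e^{-d}$, the right-hand side of \eqref{eq:dlog} then tends to a negative number, approximately $-0.01$. This does not contradict \eqref{eq:conj}, which concerns only the integral of the weight against $D_E$. A proof of \eqref{eq:conj} for all orders in dimensions $n\ge11$ along these lines would need information on how $D_E$ is distributed among the scales.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACMM} G. Alberti, G. Cozzi, A. Massaccesi and J. Mirmina, \emph{Stability of the ball in isoperimetric inequalities between two fractional perimeters}, arXiv:2605.07543 (2026).

\bibitem{AL} F. J. Almgren and E. H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. \textbf{2} (1989), 683--773.

\bibitem{BL} D. Bakry and M. Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. \textbf{123} (1996), 259--281.

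\bibitem{BCV} L. Brasco, E. Cinti and S. Vita, \emph{A quantitative stability estimate for the fractional Faber--Krahn inequality}, J. Funct. Anal. \textbf{279} (2020), 108560.

\bibitem{Bu} B. Burgeth, \emph{A Schwarz lemma for harmonic and hyperbolic-harmonic functions in higher dimensions}, Manuscripta Math. \textbf{77} (1992), 283--291.

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{COR} E. Cinti, R. Ognibene and B. Ruffini, \emph{A quantitative stability inequality for fractional capacities}, Math. Eng. \textbf{4} (2022).

\bibitem{CL} C. Clark and R. S. Laugesen, \emph{Maximizing Riesz capacity ratios: conjectures and theorems}, SIAM J. Math. Anal.

\bibitem{Da} J. D\'avila, \emph{On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations \textbf{15} (2002), 519--527.

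\bibitem{Deng} Z. Deng, \emph{A proof of a P\'olya--Szeg\H o conjecture: a PDE approach to capacity inequalities}, arXiv:2611.26633 (2026).

\bibitem{DNRV} A. Di Castro, M. Novaga, B. Ruffini and E. Valdinoci, \emph{Nonlocal quantitative isoperimetric inequalities}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 2421--2464.

\bibitem{F2M3} A. Figalli, N. Fusco, F. Maggi, V. Millot and M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. \textbf{336} (2015), 441--507.

\bibitem{FS} R. L. Frank and R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. \textbf{255} (2008), 3407--3430.

\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. (2) \textbf{168} (2008), 941--980.

\bibitem{FMM} N. Fusco, V. Millot and M. Morini, \emph{A quantitative isoperimetric inequality for fractional perimeters}, J. Funct. Anal. \textbf{261} (2011), 697--715.

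\bibitem{Maz} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{Vi} A. Visintin, \emph{Generalized coarea formula and fractal sets}, Japan J. Indust. Appl. Math. \textbf{8} (1991), 175--201.

\bibitem{WL} K. Wang and J. Liu, \emph{The sharp quantitative fractional isocapacitary inequality}, arXiv:2612.16692 (2026).

\bibitem{Xiong} Xiong, \emph{Sharp Riesz capacity inequalities and the P\'olya--Szeg\H o conjecture}, arXiv:2610.04811 (2026).

\end{thebibliography}

\end{document}
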